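\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\setenumerate[0]{label=(\arabic*)}

\title{Counting rainbow cycles in graphs with no long rainbow path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex^*(n,C_\ell,P_\ell)$ be the largest number of rainbow cycles of length $\ell$ in a properly edge-coloured $n$-vertex graph with no rainbow path of length $\ell$. Halfpap and Palmer determined this function asymptotically for $\ell\le 5$, and their general bounds differ by a factor exponential in $\ell$. We solve their problem for all sufficiently large $\ell$. We prove that $\ex^*(n,C_\ell,P_\ell)\le (\ell-1)!\,n/2$ for every $n$, and that this bound is attained precisely by disjoint unions of folded cubes.
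\end{abstract}

\section{Introduction}

An edge-colouring of a graph is \emph{proper} if no two edges of the same colour share a vertex, and a subgraph is \emph{rainbow} if its edges have pairwise distinct colours. We write $P_\ell$ and $C_\ell$ for the path and the cycle with $\ell$ edges. The \emph{rainbow Tur\'an number} $\ex^*(n,F)$, introduced by Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV} in 2007, is the largest number of edges in a properly coloured $n$-vertex graph with no rainbow copy of $F$.

This number is not known even for paths. The best lower bound comes from the following construction of Johnston and Rombach~\cite{JR}. For $\ell\ge3$, let $A\subseteq\F_2^{\ell-1}$ consist of the standard basis vectors and their sum. The \emph{folded cube} $F_\ell$ has vertex set $\F_2^{\ell-1}$, and $x$ is adjacent to $x+a$ for each $a\in A$. In the \emph{standard colouring} this edge has colour $a$. The only non-empty subset of $A$ with sum zero is $A$ itself, so every walk that uses each colour once is a cycle. Hence $F_\ell$ is an $\ell$-regular graph with no rainbow $P_\ell$.

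It is conjectured (see~\cite{Halfpap}) that this construction is optimal, so that $\ex^*(n,P_\ell)=\ell n/2+O_\ell(1)$. This was proved for $\ell\in\{3,4\}$ by Johnston, Palmer, and Sarkar~\cite{JPS} and for $\ell=5$ by Halfpap~\cite{Halfpap}. In general, Ergemlidze, Gy\H{o}ri, and Methuku~\cite{EGM} showed that $\ex^*(n,P_\ell)\le(9\ell+5)n/7$. See~\cite{BFMPY,BMMP} for recent results on long rainbow paths in regular and complete graphs.

We study the corresponding problem for cycles in place of edges. Let $\ex^*(n,H,F)$ be the largest number of rainbow copies of $H$ in a properly coloured $n$-vertex graph with no rainbow copy of $F$. This function, considered in~\cite{HP,JR}, is a rainbow form of the generalized Tur\'an number of Alon and Shikhelman~\cite{AS}. In $F_\ell$, every ordering of the colours traces a rainbow $C_\ell$ from every starting vertex, and each such cycle is traced $2\ell$ times. So a disjoint union of folded cubes on $n$ vertices has $(\ell-1)!\,n/2$ rainbow copies of $C_\ell$. Halfpap and Palmer proved the following.

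\begin{theorem}[Halfpap, Palmer~\cite{HP}]\label{thm:HP}
Let $\ell\ge3$, and let $n$ be divisible by $2^{\ell-1}$. Then
\[\frac{(\ell-1)!}{2}\,n\le \ex^*(n,C_\ell,P_\ell)\le(2\ell-3)^{\ell-2}\ex^*(n,P_\ell).\]
The lower bound is tight for $\ell\in\{3,4,5\}$.
\end{theorem}

These bounds differ by a factor of $(2e+o(1))^\ell$, whatever the true value of $\ex^*(n,P_\ell)$ is. Halfpap and Palmer observed that their lower bound is optimal among graphs with only $\ell$ colours, and they left open whether more colours can do better. We know of no later improvement. Our main theorem answers this question for large $\ell$ and identifies the extremal graphs.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a constant $\ell_0$ such that the following holds for all $\ell\ge\ell_0$ and all $n$. A properly coloured $n$-vertex graph with no rainbow $P_\ell$ contains at most $(\ell-1)!\,n/2$ rainbow copies of $C_\ell$. Equality holds if and only if each component is, up to renaming colours, a copy of $F_\ell$ with the standard colouring.
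\end{restatable}

Thus the lower bound in Theorem~\ref{thm:HP} is tight for every $\ell\ge\ell_0$. Our constant $\ell_0$ is very large, and the cases $6\le\ell<\ell_0$ remain open. Although the folded cube has exponentially many vertices, our upper bound is asymptotically sharp as soon as $n/\ell^2\to\infty$.

\begin{corollary}\label{cor:asymptotic}
For all $\ell\ge\ell_0$ and all $n$,
\[\left(1-\frac{3\ell}{\sqrt n}\right)\frac{(\ell-1)!}{2}\,n\le\ex^*(n,C_\ell,P_\ell)\le\frac{(\ell-1)!}{2}\,n.\]
\end{corollary}

One difficulty in proving Theorem~\ref{thm:main} is that very different graphs come close to the bound. For example, disjoint rainbow copies of $K_\ell$ miss it only by a factor of $\ell$. Our approach is to grow a random rainbow path from each vertex. In $F_\ell$, this path follows any given rainbow $C_\ell$ through its starting vertex, in a given direction, with probability $1/\ell!$. In a general graph the probability can be smaller, but only if the cycle has a chord whose colour it does not use. Such a cycle contains an edge at which the colouring differs locally from that of $F_\ell$. We set aside a little probability at each edge of this kind, and show that it makes up for all the shortfalls.

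We set up this accounting in Section~\ref{sec:weights}. Sections~\ref{sec:few}, \ref{sec:middle}, and~\ref{sec:many} treat three ranges for the number of such chords. Theorem~\ref{thm:main} and Corollary~\ref{cor:asymptotic} are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:concl} lists some open problems.

\subsection{Notation and terminology}

Throughout, $G$ is an $n$-vertex graph with a proper colouring $\phi$ and no rainbow $P_\ell$, where $\ell$ is sufficiently large. Logarithms are natural, and the constants in $O(\cdot)$ are absolute. We write $[a,b]$ for the set of integers between $a$ and $b$. All ties are broken using fixed orderings of the vertices, edges, and colours.

From now on, a \emph{cycle} means a rainbow copy of $C_\ell$ in $G$. Let $K(u)$ be the set of colours at a vertex $u$, and let $K(C)$ be the set of colours on a cycle $C$. A \emph{traversal} of $C$ is a sequence $\sigma=(v_0,v_1,\dots,v_\ell)$, with $v_\ell=v_0$, that goes once around $C$. Each cycle has $2\ell$ traversals. The following fact appears in~\cite{HP}.

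\begin{obs}\label{obs:closed}
Let $C$ be a cycle. Every edge with exactly one end in $V(C)$ has its colour in $K(C)$. In particular, every vertex of $C$ has degree at most $2\ell$.
\end{obs}

Indeed, such an edge of any other colour would form a rainbow $P_\ell$ with $\ell-1$ edges of $C$.

A \emph{chord} of $C$ is an edge outside $C$ with both ends in $V(C)$. It is \emph{old} if its colour is in $K(C)$, and \emph{new} otherwise. A \emph{missing pair} is a pair $(u,\gamma)\in V(C)\times K(C)$ with $\gamma\notin K(u)$. Let $N=N(C)$ be the number of new chords, and let $M=M(C)$ be the total number of old chords and missing pairs. By Observation~\ref{obs:closed},
\begin{equation}\label{eq:symdiff}
\sum_{u\in V(C)}|K(u)\triangle K(C)|\le M+2N.
\end{equation}

If a random procedure outputs each member of a family with probability at least $p$, then the family has at most $1/p$ members. We use this to count traversals. To \emph{guess} an object at \emph{cost} $m$ is to choose it uniformly from at most $m$ possibilities. For instance, a walk of length $t$ inside $V(C)$ from a known vertex can be guessed at cost $(2\ell)^t$. When we bound the probability that a procedure outputs a given traversal, we need only describe its behaviour while all of its choices are correct.

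\section{Weighting the cycles}\label{sec:weights}

In this section, we reduce Theorem~\ref{thm:main} to a bound on the number of certain cycles with new chords.

Let $\sigma=(v_0,\dots,v_\ell)$ be a traversal. For $r\in[2,\ell]$, let $D_r(\sigma)$ be the number of edges at $v_{\ell-r}$ that extend $v_0,\dots,v_{\ell-r}$ to a longer rainbow path. Define the \emph{weight} of $\sigma$ by
\[w(\sigma):=\prod_{r=2}^{\ell}\frac{r}{D_r(\sigma)}.\]
Grow a rainbow path from $v_0$ by repeatedly adding a uniformly random extending edge. Its first $\ell-1$ edges agree with $\sigma$ with probability $w(\sigma)/\ell!$, and these edges determine $\sigma$. So for each edge $v_0v_1$,
\begin{equation}\label{eq:mass}
\sum_{\sigma\text{ starting with }v_0,v_1}w(\sigma)\le\frac{\ell!}{\deg(v_0)}.
\end{equation}

\begin{lemma}\label{lem:weights}
For every cycle $C$, we have $\sum_\sigma\log w(\sigma)\ge M-4N\log\ell$, where the sum is over the traversals of $C$.
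\end{lemma}

\begin{proof}
Fix $\sigma$ and $r$, and put $u:=v_{\ell-r}$. Call a colour on the last $r$ edges of $\sigma$ \emph{blocked} if it is absent from $K(u)$ or appears on a chord from $u$ to one of $v_0,\dots,v_{\ell-r}$. Suppose that there are $b$ blocked colours and $b'$ new chords at $u$. By Observation~\ref{obs:closed}, $D_r(\sigma)\le r-b+b'$, and so
\[\log\frac{r}{D_r(\sigma)}\ge1-\frac{D_r(\sigma)}{r}\ge\frac{b-b'}{r}.\]
We sum this over $\sigma$ and $r$. For each $u\in V(C)$, each direction around $C$, and each $r$, exactly one traversal in that direction has $v_{\ell-r}=u$. Thus a new chord contributes $-4\sum_{r=2}^\ell1/r\ge-4\log\ell$.

Let $(u,\gamma)$ be a missing pair. The edge of $C$ with colour $\gamma$ is the $a$th edge from $u$ in one direction and the $(\ell+1-a)$th in the other, for some $a\in[2,\ell-1]$. This pair contributes
\[\sum_{r=a}^{\ell}\frac1r+\sum_{r=\ell+1-a}^{\ell}\frac1r\ge\frac{\ell-a+1}{\ell}+\frac a\ell>1.\]

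Finally, let $uz$ be an old chord of colour $\gamma$. Consider the $u$--$z$ path in $C$ that uses $\gamma$. Say that it has length $d$ and that $\gamma$ is on its $a$th edge from $u$. As $\phi$ is proper, $a\in[2,d-1]$. In the direction that follows this path from $u$ to $z$, the colour $\gamma$ is blocked at $u$ for every $r\in[a,d]$, since then $z=v_{d-r}$. In the other direction it is blocked at $z$ for every $r\in[d+1-a,d]$. So the chord contributes at least $(d-a+1)/d+a/d>1$.
\end{proof}

Call an edge $uv$ \emph{regular} if $K(u)=K(v)$ and $|K(u)|=\ell$, and \emph{irregular} otherwise. If every edge of a cycle $C$ is regular, then its vertices all see the same $\ell$ colours, so $K(u)=K(C)$ for all $u\in V(C)$. Let $\rho$ be the number of ordered pairs $(u,v)$ such that $uv$ is an irregular edge lying on some cycle.

Set $w'(\sigma):=\frac9{10}w(\sigma)$ if the first edge of $\sigma$ is irregular, and $w'(\sigma):=w(\sigma)$ otherwise. The \emph{deficiency} of a cycle $C$ is
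\[\df(C):=\max\Big\{0,\ 2\ell-\sum_{\sigma\text{ traverses }C}w'(\sigma)\Big\},\]
and $C$ is \emph{deficient} if $\df(C)>0$.

\begin{lemma}\label{lem:deficiency}
Let $c(G)$ be the number of cycles in $G$. Then
\begin{equation}\label{eq:total}
2\ell\,c(G)\le\ell!\,n-\frac{(\ell-1)!}{20}\,\rho+\sum_C\df(C).
\end{equation}
Moreover, every deficient cycle $C$ has the following properties.
\begin{enumerate}
\item $N\ge1$, $M<10N\log\ell$, and $\df(C)\le\min\{2\ell,\,5N\log\ell\}$.
\item It has a traversal such that $v_0v_1$ is irregular and $|K(v_0)\triangle K(C)|\le12N(\log\ell)/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sum \eqref{eq:mass} over all ordered edges that lie on cycles, with a factor $9/10$ for the irregular ones. Since their ends have degree at most $2\ell$, the sum of $w'(\sigma)$ over all traversals is at most $\ell!\,n-\rho\,\ell!/(20\ell)$. This gives \eqref{eq:total}.

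The first edge of a traversal of $C$ is regular unless one of its ends $u$ has $K(u)\ne K(C)$. So by \eqref{eq:symdiff}, at most $4(M+2N)$ traversals of $C$ begin with an irregular edge. As $\log(10/9)<1/8$, Lemma~\ref{lem:weights} gives
\[\sum_\sigma w'(\sigma)\ge2\ell+\sum_\sigma\log w'(\sigma)\ge2\ell+\frac M2-5N\log\ell,\]
and (1) follows.

For (2), use \eqref{eq:symdiff} to choose $u\in V(C)$ with $|K(u)\triangle K(C)|\le(M+2N)/\ell\le12N(\log\ell)/\ell$. Since $N\ge1$, some edge of $C$ is irregular. Walk along $C$ from $u$ to the first irregular edge $v_0v_1$. Then $K(v_0)=K(u)$.
\end{proof}

It now suffices to show that the total deficiency is at most $(\ell-1)!\,\rho/40$. Fix $\varepsilon:=10^{-6}$. The next three sections deal with the ranges $N\le\ell^{1.99}$, $\ell^{1.99}<N\le(1-\varepsilon)\ell^2/2$, and $N>(1-\varepsilon)\ell^2/2$.

\section{Cycles with few new chords}\label{sec:few}

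Once a traversal has visited one end of a new chord, it must also visit the other end. For a deficient cycle with few new chords there are few chances to do so. The next lemma turns this into a saving in the count.

\begin{lemma}\label{lem:few}
Fix an edge $v_0v_1$ and an integer $N\ge1$. Let $\mathcal F$ be the set of traversals that start with $v_0,v_1$ and whose cycle $C$ is deficient, has exactly $N$ new chords, and satisfies $|K(v_0)\triangle K(C)|\le12N(\log\ell)/\ell$. Then
\[\frac{|\mathcal F|}{(\ell-1)!}\le\begin{cases}3000N(\log\ell)/\ell,&N\le\ell^{1/4},\\ \ell^{-4},&\ell^{1/4}<N\le\ell^{1.99}.\end{cases}\]
\end{lemma}

\begin{proof}
Put $d:=\lfloor12N(\log\ell)/\ell\rfloor$. Let $j:=1$ if $N\le\ell^{1/4}$, and $j:=\lceil\sqrt N/2\rceil$ otherwise.

Take $\sigma=(v_0,\dots,v_\ell)\in\mathcal F$, with cycle $C$. A \emph{block} is the vertex set of a non-trivial component of the graph formed by the new chords. By Observation~\ref{obs:closed}, the block containing a vertex $u$ consists of all vertices that can be reached from $u$ along edges of $G$ with colours outside $K(C)$. Let $B$ be the number of vertices that lie in blocks, so that $\sqrt{2N}\le B\le2N$.

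Fix ten disjoint intervals in $[2,\ell-1]$, each of size $\lfloor(\ell-2)/10\rfloor$. One of them, say $[p,p']$, contains the indices of at most $B/10$ vertices of blocks. We will reach the vertices of $C$ in the order
\[v_0,v_1,\dots,v_{p-1},\ v_{\ell-1},v_{\ell-2},\dots,v_p.\]
Each vertex after the first two is reached by a \emph{step} along an edge of $C$ from an earlier vertex, and no two steps start at the same vertex. Number the steps $r=\ell-1,\ell-2,\dots,2$, so that exactly $r$ colours of $K(C)$ are unused before step $r$. Call step $r$ \emph{predictable} if $r\ge\ell/10$ and the vertex it reaches shares a block with an earlier vertex.

\begin{claim}\label{clm:predictable}
There are at least $j$ predictable steps.
\end{claim}
\begin{proof}[Proof of Claim]
At least $B/2$ vertices share a block with an earlier vertex, and every step reaching an index outside $[p,p']$ has $r\ge\ell/10$. So there are at least $2B/5-1$ predictable steps, where the last term allows for $v_0$ and $v_1$ sharing a block. This is at least $j$ when $N>\ell^{1/4}$. If $N\le\ell^{1/4}$, then $d=0$, so $K(v_0)=K(C)$ and $v_0$ lies in no block. In that case there are at least $2B/5>0$ predictable steps.
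\end{proof}

We now describe a procedure that outputs $\sigma$. It begins by guessing $p$, at cost $10$.

The procedure keeps a set of \emph{known} vertices, which includes all vertices reached so far. When a vertex becomes known, the edges at it are inspected one by one. On meeting a colour for the first time, the procedure decides whether it lies in $K(C)$. The default answer is yes exactly when the colour lies in $K(v_0)$, and this is reversed at a set of at most $d$ inspections, guessed in advance. Whenever an inspected edge has its colour outside $K(C)$, its other end becomes known. There are at most $2\ell^2$ inspections, so this guess costs at most $\ell^{3d}$. Before each step, the known vertices are then those reached so far together with their blocks, and every colour at these vertices is correctly classified.

Before making a step from a vertex $u$, the procedure appends to a running list all edges from $u$ to known vertices that have not yet been reached. Each entry is an edge inside $V(C)$ directed towards a block, and no entry is repeated. By Lemma~\ref{lem:deficiency}(1), the length of the list never exceeds
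\[2(M+N)+2B\le I:=\lfloor30N\log\ell\rfloor.\]
The edge used by a predictable step is appended just before that step. By Claim~\ref{clm:predictable}, we may guess in advance, at cost $\binom Ij$, the positions in the list of $j$ such edges. These $j$ steps then need no further choice. At any other step $r$, the procedure chooses uniformly among the at most $r$ edges at $u$ with an unused colour of $K(C)$. It follows that
\[|\mathcal F|\le10\,\ell^{3d}\binom Ij\left(\frac{10}{\ell}\right)^j(\ell-1)!.\]

If $N\le\ell^{1/4}$, then $d=0$ and $j=1$, which gives the first bound. Suppose that $\ell^{1/4}<N\le\ell^{1.99}$. Then
\[\binom Ij\left(\frac{10}\ell\right)^j\le\left(\frac{600e\sqrt N\log\ell}{\ell}\right)^j\le\ell^{-0.004j}
\qquad\text{and}\qquad
3d\le\frac{72\sqrt N\log\ell}{\ell}\,j\le0.001j.\]
Since $j\ge\ell^{1/8}/2$, the second bound follows.
\end{proof}

\section{The intermediate range}\label{sec:middle}

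The aim of this section is to show that cycles in the second range are very rare, whether or not they are deficient.

\begin{lemma}\label{lem:middle}
Each vertex of $G$ is the start of at most $\ell!\exp(-\ell^{0.99})$ traversals of cycles with $\ell^{1.99}<N\le(1-\varepsilon)\ell^2/2$.
\end{lemma}

By Observation~\ref{obs:closed}, every edge $uz$ with $u\in V(C)$ has $\phi(uz)\in K(C)$ or $z\in V(C)$. We first find subsets of $K(C)$ and $V(C)$ that nearly have this property and have a short description. The argument is in the style of the algorithm of Kleitman and Winston~\cite{KW}. Put $\lambda:=\ell^{0.9}$.

\begin{lemma}\label{lem:cover}
For each cycle $C$ there are sets $K^\circ\subseteq K(C)$ and $V^\circ\subseteq V(C)$, a sequence $U$ of at most $3\ell^{0.3}$ vertices of $C$, and a set $X\subseteq[1,2\ell]$ with $|X|\le2\ell^{0.8}$, such that the following hold.
\begin{enumerate}
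\item The sets $K^\circ$ and $V^\circ$ can be recovered from $U$ and $X$ without knowing $C$.
\item If $u\in V(C)$ is not in $U$, then at most $\lambda$ edges $uz$ have $\phi(uz)\notin K^\circ$ and $z\notin V^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the colours and the vertices of $G$ as distinct \emph{symbols}, and let $S:=K(C)\cup V(C)$. The \emph{pairs of} a vertex $u\in V(C)$ are the sets $\{\phi(uz),z\}$ with $uz\in E(G)$. They are pairwise disjoint, and each of them meets $S$. Since $\phi$ is proper, different vertices have no pair in common.

Put $L:=\ell^{0.2}$. We build a set $S^\circ\subseteq S$, a sequence $U$, and a collection $\mathcal P$ of pairs, all initially empty. A pair is \emph{open} while it is disjoint from $S^\circ$. As long as some $u\in V(C)$ outside $U$ has more than $\lambda$ open pairs, we perform a \emph{round}. In it we append $u$ to $U$ and add its open pairs to $\mathcal P$. Then, as long as some symbol lies in at least $L$ open pairs of $\mathcal P$, we \emph{query} the first such symbol $a$. If $a\in S$, we add $a$ to $S^\circ$. If $a\notin S$, then its partners in these open pairs all lie in $S$, and we add them to $S^\circ$.

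At the end, let $K^\circ:=S^\circ\cap K(C)$ and $V^\circ:=S^\circ\cap V(C)$, so that (2) holds. Every query enlarges $S^\circ$, so there are at most $2\ell$ queries. Let $X$ be the set of $i$ for which the $i$th queried symbol is not in $S$. Each such query adds at least $L$ symbols, so $|X|\le2\ell/L$. The whole process can be repeated given only $U$ and $X$, which proves (1).

It remains to bound $|U|$. Between rounds, each symbol lies in fewer than $L$ open pairs of $\mathcal P$, and a round adds at most one more. Charge each pair of $\mathcal P$ to the first of its symbols to enter $S^\circ$ or, if it stays open, to one of its symbols in $S$. Each symbol is charged at most $L+1$ times. Hence $\lambda|U|\le|\mathcal P|\le2\ell(L+1)$, and so $|U|\le3\ell^{0.3}$.
\end{proof}

To prove Lemma~\ref{lem:middle}, we cut the cycle into arcs and trace the short ones in a random order. Revealing a structure in a random order is an idea from Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}; see also~\cite{LL}. Here it has the following effect. When a fraction $s$ of the arcs remains, an edge whose colour and far end both lie on $C$ is typically still usable with probability only $s^2$. We can therefore afford to favour such edges by a factor of about $1/s$.

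\begin{proof}[Proof of Lemma~\ref{lem:middle}]
Fix $v_0$, and let $\sigma$ be a traversal from $v_0$ of a cycle $C$ in the given range. Direct the edges of $C$ according to $\sigma$. Take $K^\circ,V^\circ,U,X$ from Lemma~\ref{lem:cover}. For $u\in V(C)$, say that an edge $uz$ is \emph{uncovered at $u$} if $\phi(uz)\notin K^\circ$ and $z\notin V^\circ$. There are $O(\ell^{1.9})$ such pairs $(u,z)$ in total.

Call a vertex of $C$ \emph{heavy} if it is an end of at least $\lambda$ chords, and let $h:=\lceil\sqrt\ell\rceil$. Cut $C$ at $v_0$ and at every heavy vertex. The pieces with more than $h$ edges are the \emph{long arcs}. Going along $\sigma$, merge the other pieces into \emph{short arcs}, ending an arc as soon as it has at least $h$ edges or meets a long arc or $v_0$. Each short arc has at most $2h$ edges, and there are at most $3h$ arcs in all. The ends of the arcs are the \emph{anchors}. Every anchor other than $v_0$ is heavy, and no internal vertex of a long arc is heavy.

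A colour $\gamma\in K(C)$ \emph{belongs} to the arc containing the edge of colour $\gamma$, and a vertex $z\in V(C)$ \emph{belongs} to the arc containing the edge with head $z$. Let $R$ be the number of edges in short arcs. Let $k$ be the number of colours of $K^\circ$ that belong to short arcs, let $T$ be the set of vertices of $V^\circ$ that belong to short arcs, and put $t:=|T|$. Let $N'$ be the number of new chords with both ends in $T$.

\begin{claim}\label{clm:Nprime}
We have $N'=N-O(\ell^{1.9})$. In particular, $R\ge t\ge\sqrt{2N'}\ge\ell^{0.995}$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $uz$ be a new chord with $z\notin T$. If $z\notin V^\circ$, then $uz$ is uncovered at $u$. Otherwise $z$ belongs to a long arc, so it is an anchor or is not heavy. These cases account for $O(\ell^{1.9})$, $O(h\ell)$, and $O(\lambda\ell)$ chords, respectively.
\end{proof}

Define
\[\kappa:=\frac kR,\qquad\nu:=\frac tR,\qquad x:=\frac{2N'}{R^2},\qquad y:=\frac{x+\nu^2}2.\]
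Then $0\le\kappa\le1$ and $0<x\le y\le\nu^2\le\nu\le1$. Our procedure has two stages, given by the next two claims.

\begin{claim}\label{clm:stage1}
Starting from $v_0$, we can find the anchors, their positions in $\sigma$, all long arcs, and the sets $K^\circ$ and $V^\circ$, with probability $p_1$ satisfying
\[\log\frac1{p_1}\le\log\frac{\ell!}{R!}-R(1-\kappa)\left(1-\frac R\ell\right)+O(\ell^{0.91}).\]
\end{claim}
\begin{proof}[Proof of Claim]
Take a maximal set of heavy vertices whose neighbourhoods in the graph of chords are pairwise disjoint, and call its members \emph{centres}. There are at most $\ell/\lambda=\ell^{0.1}$ centres. By maximality, we can assign to each heavy vertex a centre joined to it by a walk of length two inside $V(C)$.

Guess the positions of the anchors and which arcs are long. Then find the anchors in order, as follows. If the next arc is long, \emph{trace} it edge by edge, each time choosing uniformly among the edges at the current vertex whose colour is on no edge traced so far. Suppose instead that the next arc is short and ends at an anchor $a\ne v_0$. If the centre of $a$ has already been found, guess which centre it is and guess the walk of length two from it to $a$. If not, find $a$ by guessing the arc as a walk; the edges of this walk do not count as traced. Whenever we find an anchor whose centre has not been found, we also guess the walk to that centre. Which case applies is itself guessed each time.

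At most $\ell^{0.1}$ short arcs are guessed as walks, since each leads to a new centre. So the guesses so far cost $\exp(O(\ell^{0.6}\log\ell))$. Every vertex of $C$ is now within $2h$ steps along $C$ of a vertex that has been found. We can therefore guess $U$ and $X$, and so obtain $K^\circ$ and $V^\circ$, at cost $\exp(O(\ell^{0.8}\log\ell))$.

It remains to bound the number of options while tracing. There are $O(h)$ steps from anchors and vertices of $U$, each with at most $2\ell$ options. Consider any other step, say from $u$, and suppose that $i$ edges of long arcs are untraced before it. At most $i+k$ options have their colour in $K^\circ$. At most $\lambda+2$ lead to $V^\circ$, because $u$ is not heavy. At most $\lambda$ are uncovered at $u$. So there are at most $i+k+3\lambda$ options. Since $k\le R$ and $i+R\le\ell$,
\[\log(i+k+3\lambda)\le\log(i+R)+\frac{k+3\lambda-R}{i+R}\le\log(i+R)-\frac{R-k}{\ell}+\frac{3\lambda}{i}.\]
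Summing over $i\in[1,\ell-R]$ proves the claim.
\end{proof}

\begin{claim}\label{clm:stage2}
Given the information in Claim~\ref{clm:stage1}, we can find all short arcs with probability $p_2$ satisfying
\[\log\frac1{p_2}\le\log R!+R\big(\log(\kappa+y+\xi)-(\kappa+\nu-1)\big)+O(\ell^{0.96}),\]
where $0<\xi=O(\ell^{1.95}/R^2)$.
\end{claim}
\begin{proof}[Proof of Claim]
Put $\delta:=\ell^{-0.05}$. Give the short arcs independent labels, each uniform on the real interval from $0$ to $1$, and trace them in decreasing order of label. Suppose that we are at a vertex $u$ while tracing an arc with label $s$. An edge $uz$ is \emph{available} if no traced edge has colour $\phi(uz)$ and no traced edge has head $z$. Its \emph{mass} is $1/(s+\delta)$ if $\phi(uz)\in K^\circ$ and $z\in V^\circ$, and is $1$ otherwise. We choose an available edge with probability proportional to its mass. Note that the correct edge is available.

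Let $W$ be the set of tails of the $R$ edges in short arcs. For $u\in W$, let $s_u$ be the label in force at $u$. Let $Z_u$ be the total available mass at $u$ when all earlier choices are correct, and let $m_u$ be the mass of the correct edge. These are functions of the labels, and Jensen's inequality gives
\begin{equation}\label{eq:p2}
\log\frac1{p_2}=-\log\E\prod_{u\in W}\frac{m_u}{Z_u}\le\sum_{u\in W}\E\log Z_u-\sum_{u\in W}\E\log m_u.
\end{equation}
Let $\beta:=-\int_0^1\log(s+\delta)\,ds=1-O(\delta\log\ell)$. At least $k+t-R$ edges of short arcs have both their colour in $K^\circ$ and their head in $V^\circ$. So
\begin{equation}\label{eq:boost}
\sum_{u\in W}\E\log m_u\ge\beta(k+t-R).
\end{equation}

We now bound $\E[Z_u\mid s_u=s]$. For $u\in W$, call an edge $uz$ \emph{exceptional} if it is uncovered at $u$, or if $\phi(uz)$ or $z$ belongs to the arc being traced at $u$, or if $\phi(uz)$ and $z$ belong to the same short arc. Over all $u\in W$, the first kind has total mass $O(\ell^{1.9})$. There are at most $4h\ell$ pairs $(u,z)$ of the second kind. There are at most $2h\ell$ of the third kind, since $z$ and $\phi(uz)$ determine $u$. All masses are at most $1/\delta$, so the exceptional edges have total mass $O(\ell^{1.9})$.

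Given $s_u=s$, each other short arc is still untraced at $u$ with probability $s$, independently of the rest. The long arcs have all been traced. A non-exceptional edge $uz$ is of one of two types.
\begin{enumerate}[label=(\roman*)]
\item $\phi(uz)\in K^\circ$. The edge can be available only if its colour belongs to a short arc, which holds for at most $k$ such edges at $u$. Its expected contribution to $Z_u$ is at most $s$ if $z\notin V^\circ$, and at most $s^2/(s+\delta)\le s$ if $z\in V^\circ$.
\item $\phi(uz)\notin K^\circ$ and $z\in V^\circ$. The edge can be available only if $z\in T$. Its expected contribution is at most $s$ if it is a new chord. Otherwise its colour is in $K(C)$, and its expected contribution is at most $s^2$.
\end{enumerate}
Consider the pairs $(u,z)$ of type (ii) with $z\in T$. If $u\notin V^\circ$, then $uz$ is uncovered at $z$. If $u\in V^\circ\setminus T$, then $u$ is the end of a long arc, and so is an anchor. Hence there are at most $t^2+O(\ell^{1.9})$ such pairs. By Claim~\ref{clm:Nprime}, at most $2N'+O(\ell^{1.9})$ of them are new chords. Therefore
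\begin{align*}
\sum_{u\in W}\E[Z_u\mid s_u=s]&\le skR+s^2t^2+(s-s^2)\,2N'+O(\ell^{1.9})\\
&\le(s+\delta)R^2\big(\kappa+s\nu^2+(1-s)x+\xi\big)
\end{align*}
for some positive $\xi=O(\ell^{1.9}/(\delta R^2))$ that does not depend on $s$. Concavity of the logarithm now gives
\begin{align*}
\sum_{u\in W}\E\log Z_u&\le R\int_0^1\log\Big((s+\delta)R\big(\kappa+s\nu^2+(1-s)x+\xi\big)\Big)\,ds\\
&\le R\big(\log R-\beta+\log(\kappa+y+\xi)\big).
\end{align*}
Substituting this and \eqref{eq:boost} into \eqref{eq:p2}, and using $R\log R-R\le\log R!$, proves the claim.
\end{proof}

By Claims~\ref{clm:stage1} and~\ref{clm:stage2}, the procedure outputs $\sigma$ with probability at least $p_1p_2$, where
\begin{equation}\label{eq:Phi}
\log\frac1{p_1p_2}\le\log\ell!+R\Phi+O(\ell^{0.96})
\end{equation}
and
\[\Phi:=\log(\kappa+y+\xi)-(\kappa+\nu-1)-(1-\kappa)\left(1-\frac R\ell\right).\]
We show that $\Phi\le\xi-\varepsilon\sqrt x/8$.

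\textbf{Case 1:} $x\le1-\varepsilon/2$. Using $\log z\le z-1$ and $\sqrt x\le\nu\le1$, we obtain
\[\Phi-\xi\le y-\nu\le\frac{x-\nu}2\le-\frac{\sqrt x\,(1-\sqrt x)}2\le-\frac{\varepsilon\sqrt x}8.\]

\textbf{Case 2:} $x>1-\varepsilon/2$. Since $xR^2\le2N\le(1-\varepsilon)\ell^2$, we have $(R/\ell)^2\le1-\varepsilon/2$, and so $1-R/\ell\ge\varepsilon/4$. If $\kappa\le1/2$, then $\Phi-\xi\le y-\nu-\varepsilon/8\le-\varepsilon/8$. If $\kappa>1/2$, then $\kappa+y\ge1.4$. As $\log z\le z-1-1/20$ for $z\ge1.4$, this gives $\Phi-\xi\le y-\nu-1/20\le-\varepsilon/8$. Either bound suffices, because $x\le1$.

By Claim~\ref{clm:Nprime}, $R\xi=O(\ell^{0.955})$ and $R\sqrt x=\sqrt{2N'}\ge\ell^{0.995}$. So the right side of \eqref{eq:Phi} is at most
\[\log\ell!-\frac{\varepsilon}{8}\ell^{0.995}+O(\ell^{0.96})\le\log\ell!-\ell^{0.99}.\]
This holds for every $\sigma$ in the family, and Lemma~\ref{lem:middle} follows.
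\end{proof}

\section{Cycles with almost all possible new chords}\label{sec:many}

The last range contains the cycles of a rainbow $K_\ell$, so no bound as strong as Lemma~\ref{lem:middle} can hold in it. Instead we show that these cycles already have enough weight. We use the path rotations of P\'osa~\cite{Posa} to restrict the colours that can leave $V(C)$.

\begin{lemma}\label{lem:many}
No cycle with $N>(1-\varepsilon)\ell^2/2$ is deficient.
\end{lemma}

\begin{proof}
Let $C$ be such a cycle, and put $\zeta:=\sqrt\varepsilon=10^{-3}$. In this proof, chords are always chords of $C$. Call a vertex of $C$ \emph{good} if it is an end of at least $(1-\zeta)\ell$ new chords, and \emph{bad} otherwise. Since $\ell^2-2N<\zeta^2\ell^2$, fewer than $\zeta\ell$ vertices are bad. Call a vertex of $C$ \emph{poor} if it is an end of fewer than $\ell/50$ chords. Let $t$ be the number of poor vertices. They are all bad, so $t<\zeta\ell$.

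\begin{claim}\label{clm:close}
Let $Q$ be a rainbow path with vertex set $V(C)$ and good ends. Let $Y$ be a set of at most ten colours that includes all colours of $Q$ outside $K(C)$. Then there is a cycle on $V(C)$ made of edges of $Q$ and three new chords, each of which has good ends and a colour outside $Y$.
\end{claim}
\begin{proof}[Proof of Claim]
Write $Q=q_1,\dots,q_\ell$. Call a new chord \emph{usable} if it has good ends and a colour outside $Y$. Each good vertex is joined by usable chords to all but at most $3\zeta\ell$ vertices of $C$. So there are two indices $i_1,i_2\in[2,\ell/2-1]$ such that, for each $i\in\{i_1,i_2\}$, the vertex $q_i$ is good and $q_1q_{i+1}$ is usable. Likewise, there is $j\in[\ell/2,\ell-2]$ such that $q_{i_1}q_{j+1}$, $q_{i_2}q_{j+1}$, and $q_jq_\ell$ are usable and avoid the colours of $q_1q_{i_1+1}$ and $q_1q_{i_2+1}$. As $\phi$ is proper, some $i\in\{i_1,i_2\}$ has $\phi(q_iq_{j+1})\ne\phi(q_jq_\ell)$. Then
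\[q_i,q_{i-1},\dots,q_1,\ q_{i+1},\dots,q_j,\ q_\ell,q_{\ell-1},\dots,q_{j+1},\ q_i\]
is the required cycle.
\end{proof}

\begin{claim}\label{clm:remove}
Let $uu'$ be an edge of $C$ with neither end poor. Then no edge with exactly one end in $V(C)$ has colour $\phi(uu')$.
\end{claim}
\begin{proof}[Proof of Claim]
By Observation~\ref{obs:closed}, it is enough to find a cycle on $V(C)$ that avoids the colour $\gamma:=\phi(uu')$.

Fewer than $2\zeta\ell$ vertices have a bad neighbour on $C$, and fewer than $2\zeta\ell$ colours appear on edges of $C$ with a bad end. There are at least $20\zeta\ell$ chords at each of $u$ and $u'$. So we can choose chords $ua$ and $u'b$, with $a\ne b$ and with distinct colours, such that the neighbours of $a$ and $b$ on $C$ are good and neither colour appears on an edge of $C$ with a bad end. Both colours differ from $\gamma$, since $\phi$ is proper.

Starting from $C$, consider these two colours in turn. If the colour appears on the current cycle, delete its edge and apply Claim~\ref{clm:close}, with both colours placed in $Y$. This is allowed, as the deleted edge is an edge of $C$ with good ends. We obtain a cycle $C'$ on $V(C)$ that avoids both colours and consists of edges of $C$ and at most six new chords with good ends. In particular, the neighbours of $a$ and $b$ on $C'$ are good. If $uu'$ is not in $C'$, then $C'$ avoids $\gamma$ and we are done.

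Otherwise, delete $uu'$ to get a path from $u$ to $u'$. Add $ua$, and delete the edge of the path that leaves $a$ towards $u$. Then add $u'b$, and delete the edge of the new path that leaves $b$ towards $u'$. Both deleted edges lie in $C'$, because $b\notin\{u,a\}$. The result is a rainbow path on $V(C)$ that avoids $\gamma$ and has at most eight colours outside $K(C)$. Its ends are neighbours of $a$ and $b$ on $C'$, so they are good. One more application of Claim~\ref{clm:close} gives the desired cycle.
\end{proof}

Let $K^*$ be the set of colours on edges of $C$ with a poor end, so that $|K^*|\le2t$. By Observation~\ref{obs:closed} and Claim~\ref{clm:remove}, every edge with exactly one end in $V(C)$ has its colour in $K^*$.

Let $\sigma$ be a uniformly random traversal of $C$, and let $k_r$ be the number of colours of $K^*$ on its last $r$ edges. Exactly $r-1$ vertices of $C$ lie outside $v_0,\dots,v_{\ell-r}$, so $D_r(\sigma)\le r-1+k_r$. If $v_{\ell-r}$ is poor, then also $D_r(\sigma)\le\ell/50+2+2t\le\ell/25$. Hence
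\[\log\frac{D_r(\sigma)}r\le\frac{k_r-1}r+\mathbf 1_{\{v_{\ell-r}\text{ is poor}\}}\left(\frac1r+\log\frac{\ell}{25r}\right).\]
We have $\E k_r\le2tr/\ell$, and $v_{\ell-r}$ is poor with probability $t/\ell$. Moreover,
\[\frac1\ell\sum_{r=2}^\ell\left(\frac1r+\log\frac\ell{25r}\right)=1-\log25+o(1)\le-2.\]
Summing over $r$ gives $-\E\log w(\sigma)\le2t-\sum_{r=2}^\ell1/r-2t\le1-\log\ell$. Thus $\E w'(\sigma)\ge9\ell/(10e)>1$, and $C$ is not deficient.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now combine the three ranges to prove our main theorem, whose statement we recall.

\mainthm*

\begin{proof}
For each deficient cycle, choose a traversal as in Lemma~\ref{lem:deficiency}(2), and assign the cycle to the pair $(v_0,v_1)$. This is one of the pairs counted by $\rho$. By Lemmas~\ref{lem:deficiency}(1), \ref{lem:few}, \ref{lem:middle}, and~\ref{lem:many}, the total deficiency assigned to one pair is at most
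\[(\ell-1)!\left(\sum_{1\le N\le\ell^{1/4}}5N\log\ell\cdot\frac{3000N\log\ell}{\ell}+2\ell\cdot\ell^2\cdot\ell^{-4}+2\ell\cdot\ell\exp(-\ell^{0.99})\right).\]
The bracket is $O(\ell^{-1/4}\log^2\ell)$, and so is at most $1/40$. Now \eqref{eq:total} yields
\begin{equation}\label{eq:final}
c(G)\le(\ell-1)!\left(\frac n2-\frac{\rho}{80\ell}\right),
\end{equation}
which proves the upper bound. We saw in the introduction that disjoint unions of folded cubes attain it.

Suppose that $c(G)=(\ell-1)!\,n/2$, so that there are $\ell!\,n$ traversals. By \eqref{eq:final}, $\rho=0$, and so every cycle through a vertex $v$ has colour set $K(v)$. A traversal from $v$ is determined by its sequence of colours, so at most $\ell!$ traversals start at $v$. Equality must hold for every $v$. Thus $|K(v)|=\ell$, and every ordering of $K(v)$ traces a cycle from $v$. In particular, every edge lies on a cycle and is regular.

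Let $H$ be a component of $G$. Its vertices all see the same set $K$ of $\ell$ colours, and each colour is a perfect matching of $H$, which we regard as an involution of $V(H)$. The product of these $\ell$ involutions is the identity, in whichever order it is taken. Comparing two orders that differ only in their first two terms shows that the involutions commute. So $\F_2^K$ acts transitively on $V(H)$, and the all-ones vector $\mathbf 1$ acts trivially. No other non-zero vector fixes a vertex $v$, since its support is the colour set of a proper initial segment of a traversal from $v$. We may therefore identify $V(H)$ with $\F_2^K/\langle\mathbf 1\rangle$ so that the edges of each colour correspond to adding its basis vector. This is $F_\ell$ with the standard colouring.
\end{proof}

For the corollary, we replace the folded cube by a smaller Cayley graph.

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
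Only the lower bound needs proof, and we may assume that $\sqrt n>3\ell$. Choose $m=2^k$ with $\ell\sqrt n/2<m\le\ell\sqrt n$. Let $a_1,\dots,a_{\ell-1}$ be independent uniform elements of $\F_2^k$, and let $a_\ell$ be their sum. For each non-empty proper subset of the indices, the corresponding sum is zero with probability $1/m$.

Call an ordering of the indices \emph{valid} if the $a_i$ are distinct and non-zero and their first $\ell$ partial sums in this order, starting with the empty sum, are distinct. This requires at most $\ell+2\binom\ell2=\ell^2$ such sums to be non-zero. So for some choice of the $a_i$, at least $(1-\ell^2/m)\,\ell!>0$ orderings are valid. For each $x\in\F_2^k$ and each $i$, join $x$ to $x+a_i$ in colour $i$. This colouring is proper, and there is no rainbow $P_\ell$ because the $a_i$ sum to zero. Each valid ordering gives a traversal from every vertex. Taking $\lfloor n/m\rfloor$ disjoint copies and adding isolated vertices, we obtain at least
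\[\left(1-\frac{\ell^2}m\right)\left(1-\frac mn\right)\frac{(\ell-1)!}2\,n\ge\left(1-\frac{3\ell}{\sqrt n}\right)\frac{(\ell-1)!}2\,n\]
rainbow copies of $C_\ell$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorems~\ref{thm:HP} and~\ref{thm:main} determine $\lim_{n\to\infty}\ex^*(n,C_\ell,P_\ell)/n$ for all but finitely many $\ell$. We made no effort to reduce $\ell_0$, as Lemma~\ref{lem:middle} would have to be replaced in order to reach small values.

\begin{problem}
Decide whether $\ex^*(n,C_\ell,P_\ell)\le(\ell-1)!\,n/2$ for $6\le\ell<\ell_0$.
\end{problem}

Our proof averages over the starting vertex of each cycle, so it gives no sharp bound at an individual vertex or edge. For $\ell\le5$, Halfpap and Palmer~\cite{HP} showed that the following question has a positive answer.

\begin{question}
In a properly coloured graph with no rainbow $P_\ell$, does every edge lie in at most $(\ell-1)!$ rainbow copies of $C_\ell$?
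\end{question}

Finally, Corollary~\ref{cor:asymptotic} is asymptotically tight only when $n$ is much larger than $\ell^2$. When $n=\ell$, the maximum is $(\ell-1)!/2$, attained by a rainbow clique. We do not know how the extremal graphs change in between.

\begin{problem}
Determine $\ex^*(n,C_\ell,P_\ell)$ asymptotically as $\ell\to\infty$ with $n=O(\ell^2)$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.

\bibitem{BMMP} C. Bowtell, R. Montgomery, A. M\"uyesser, and A. Pokrovskiy, \emph{A proof of Andersen's rainbow path conjecture for large $n$}, arXiv:2608.06369 (2026).

\bibitem{BFMPY} M. Buci\'c, B. Frederickson, A. M\"uyesser, A. Pokrovskiy, and L. Yepremyan, \emph{Towards Graham's rearrangement conjecture via rainbow paths}, arXiv:2503.01825 (2025).

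\bibitem{EGM} B. Ergemlidze, E. Gy\H{o}ri, and A. Methuku, \emph{On the rainbow Tur\'an number of paths}, Electron. J. Combin. \textbf{26} (2019), P1.17.

\bibitem{Halfpap} A. Halfpap, \emph{The rainbow Tur\'an number of $P_5$}, Australas. J. Combin. \textbf{87} (2023), 403--422.

\bibitem{HP} A. Halfpap and C. Palmer, \emph{Rainbow cycles versus rainbow paths}, Australas. J. Combin. \textbf{81} (2021), 152--169.

\bibitem{JPS} D. Johnston, C. Palmer, and A. Sarkar, \emph{Rainbow Tur\'an problems for paths and forests of stars}, Electron. J. Combin. \textbf{24} (2017), P1.34.

\bibitem{JR} D. Johnston and P. Rombach, \emph{Lower bounds for rainbow Tur\'an numbers of paths and other trees}, Australas. J. Combin. \textbf{78} (2020), 61--72.

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov, and J. Verstra\"ete, \emph{Rainbow Tur\'an problems}, Combin. Probab. Comput. \textbf{16} (2007), 109--126.

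\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{LL} N. Linial and Z. Luria, \emph{An upper bound on the number of Steiner triple systems}, Random Structures Algorithms \textbf{43} (2013), 399--406.

\bibitem{Posa} L. P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

\bibitem{Rad} J. Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.

\end{thebibliography}

\end{document}
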